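# A short proof of the 2-design criterion for generalised wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarra, Devillers and Praeger characterised the subsets whose orbit under a generalised wreath product of 2-transitive groups is a 2-design. Their proof rests on the classification of the orbits of this group on pairs of points. We give a short, self-contained proof that never determines these orbits. The probability that a random group element sends one pair of points to another is a product over the coordinates, and each factor is a linear combination of three invariant equivalence relations. This proves the theorem at full strength and gives an equivalent criterion without alternating sums. With Singer difference sets, that criterion yields infinitely many examples for every finite poset.

## 1. The theorem

Let $(I,\preccurlyeq)$ be a finite nonempty poset. A set $J\subseteq I$ is *ancestral* if $j\in J$ and $j\preccurlyeq i$ imply $i\in J$. Unions of ancestral sets are ancestral, and so are
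$$A(i)=\{j: j\succ i\},\qquad A[i]=A(i)\cup\{i\}.$$
Write $\partial J$ for the set of maximal elements of $I\setminus J$.

For each $i\in I$, let $G_i$ be a 2-transitive permutation group on a finite set $\Delta_i$ of size $e_i\ge2$. Put $\Delta_J=\prod_{j\in J}\Delta_j$, which is a singleton if $J=\varnothing$. The point set is $P=\Delta_I$, of size $v=\prod_i e_i$. The projection of $a\in P$ to $\Delta_J$ is written $a_J$.

The *generalised wreath product* $F$ of [5] consists of all tuples $f=(f_i)_{i\in I}$ of functions $f_i:\Delta_{A(i)}\to G_i$. It is a permutation group on $P$, acting by
$$(a^f)_i=a_i^{\,f_i(a_{A(i)})}. \tag{1}$$
It preserves the relation $a_J=b_J$ for each ancestral $J$. These two routine facts are checked in the appendix.

Fix $B\subseteq P$ of size $k\ge2$, and let $\mathcal B=\{B^f:f\in F\}$ be the set of *blocks*. Then $(P,\mathcal B)$ is a *2-design* if every two distinct points lie in the same number $\lambda$ of blocks. (The assumption $k\ge2$ only ensures $\lambda>0$. If $\lambda=0$ is allowed, the theorem and its proof hold for every $k$.) Put
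$$\mu(J)=\sum_{\nu\in\Delta_J}\bigl|\{a\in B:a_J=\nu\}\bigr|^2 .$$
In the notation of [3], this is $\sum_{\nu\in\Delta_J}((\nu)\chi_B)^2$, where $\chi_B$ is the array function of $B$.

**Theorem 1.** *The following are equivalent.*

**(a)** *$(P,\mathcal B)$ is a 2-design.*

**(b)** *For every nonempty proper ancestral set $J$,*
$$\mu(J)-k=\frac{k(k-1)}{v-1}\Bigl(\prod_{j\notin J}e_j-1\Bigr).$$

**(c)** *For every nonempty proper ancestral set $J$,*
$$\sum_{S\subseteq\partial J}(-1)^{|S|}\mu(J\cup S)=\frac{k(k-1)}{v-1}\prod_{i\in\partial J}(e_i-1)\prod_{j\notin J\cup\partial J}e_j .$$

### Previous results

The equivalence (a)⇔(c) is the main theorem of Amarra, Devillers and Praeger [3, Theorem 1.2]. I know of no proof of it other than theirs. For symmetric groups $G_i$, the two-element posets had been treated by Cameron and Praeger [6], chains in [2], and antichains in [1]. For antichains, the form (b) appears in [1, Theorem 1.3], where it is derived from (c).

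The proof in [3] has five steps.

1. It imports the classification of the $F$-orbits on $P\times P$, due to Bailey, Praeger, Rowley and Speed [5, Theorem C].
2. It computes the sizes of these orbits [3, Proposition 2.3].
3. It imports a criterion for a 2-design in terms of orbits on pairs [6, Proposition 1.3].
4. It counts the pairs from $B$ in each orbit by inclusion–exclusion [3, Proposition 4.2].
5. It shows separately that the equation for $J=\varnothing$ is redundant [3, Corollary 4.3].

### What is new

The main contribution is the proof in Section 2. It neither cites nor reproves the results in steps 1 and 3. Both are replaced by a three-case computation in a single coordinate. Step 5 is no longer needed. The equivalence (a)⇔(b) also avoids steps 2 and 4, and makes no use of the sets $\partial J$. Those sets enter only at the end, where both sides of (c) are read off from one identity.

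There are two by-products. Criterion (b) is extended from antichains to all finite posets. The existence theorem [3, Theorem 1.3], proved there case by case for posets with two or three elements and for the N-poset, is extended to all finite posets with a uniform proof (Section 3).

Some ingredients are classical. The space $V$ below is the Bose–Mesner algebra of the poset block structure [4, 10], although we use no theory of association schemes. Expressing a design property by linear conditions is in the spirit of Delsarte [8]. The double count in the easy direction is the count of inner pairs used by Delandtsheer and Doyen [7].

## 2. Proof of Theorem 1

For $J\subseteq I$ and $a,b\in P$, let $r_J(a,b)$ be $1$ if $a_J=b_J$ and $0$ otherwise. Let $V$ be the real span of the functions $r_J$ with $J$ ancestral. Every function in $V$ is $F$-invariant. Since $r_\varnothing=1$ and $r_Jr_K=r_{J\cup K}$, the space $V$ **contains the constants and is closed under pointwise products**.

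Let $X$ be the set of ordered pairs of distinct points, and let $X_B=X\cap(B\times B)$. For $\varphi:P\times P\to\mathbb R$, define
$$L(\varphi)=\sum_{X_B}\varphi-\rho\sum_X\varphi,\qquad\text{where }\ \rho=\frac{|X_B|}{|X|}=\frac{k(k-1)}{v(v-1)}.$$
We show that each of (a), (b) and (c) is equivalent to
$$L(\varphi)=0\quad\text{for all }\varphi\in V. \tag{$*$}$$

**(a) implies $(*)$.** A function $\varphi\in V$ is invariant, so it has the same sum over the pairs in each block. Summing over all blocks gives
$$|\mathcal B|\sum_{X_B}\varphi=\lambda\sum_X\varphi .$$
The case $\varphi=1$ gives $\lambda=\rho|\mathcal B|$. Hence $L(\varphi)=0$.

**$(*)$ implies (a).** Fix $(x,y)\in X$. Choose $f\in F$ uniformly at random, so that the permutations $f_i(\nu)\in G_i$ are all independent and uniform. Put
$$p(a,b)=\Pr\bigl[a^f=x,\ b^f=y\bigr],\qquad p_i(a,b)=\Pr\bigl[(a^f)_i=x_i,\ (b^f)_i=y_i\bigr].$$
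By (1), the event defining $p_i(a,b)$ depends only on $f_i$. Therefore $p=\prod_i p_i$.

Since $G_i$ is 2-transitive, $p_i$ takes the following values.

| Case | What $f$ does to $a_i$ and $b_i$ | $p_i(a,b)$ |
|---|---|---|
| $a_{A(i)}\ne b_{A(i)}$ | applies two independent permutations | $\alpha_i=1/e_i^2$ |
| $a_{A(i)}=b_{A(i)}$ and $a_i\ne b_i$ | applies one permutation to two distinct elements | $\beta_i=\mathbf 1_{x_i\ne y_i}/(e_i(e_i-1))$ |
| $a_{A[i]}=b_{A[i]}$ | applies one permutation to one element | $\gamma_i=\mathbf 1_{x_i=y_i}/e_i$ |

The numbers $\alpha_i,\beta_i,\gamma_i$ do not depend on $(a,b)$. Thus
$$p_i=\alpha_i\,(1-r_{A(i)})+\beta_i\,(r_{A(i)}-r_{A[i]})+\gamma_i\,r_{A[i]}\in V,$$
and so the product $p$ lies in $V$.

Now $p$ is the probability distribution of the pair $(x^{f^{-1}},y^{f^{-1}})\in X$. This pair lies in $X_B$ exactly when $x,y\in B^f$. Hence
$$0=L(p)=\Pr\bigl[x,y\in B^f\bigr]-\rho .$$
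As $B^f$ is uniformly distributed on the orbit $\mathcal B$, exactly $\rho|\mathcal B|$ blocks contain $x$ and $y$. This proves (a).

It remains to write out $(*)$ on two spanning sets of $V$. We always have $L(r_\varnothing)=0$, by the choice of $\rho$, and $L(r_I)=0$, because $r_I$ vanishes on $X$. Also $\sum_{B\times B}r_J=\mu(J)$, by the definition of $\mu$. From now on, $J$ ranges over the nonempty proper ancestral sets.

**$(*)$ is equivalent to (b).** We have
$$\sum_{X_B}r_J=\mu(J)-k,\qquad \sum_Xr_J=v\Bigl(\prod_{j\notin J}e_j-1\Bigr).$$
So the equation in (b) says exactly that $L(r_J)=0$.

**$(*)$ is equivalent to (c).** Put
$$h_J=r_J\prod_{i\in\partial J}(1-r_{\{i\}})=\sum_{S\subseteq\partial J}(-1)^{|S|}\,r_{J\cup S}. \tag{2}$$
Each $J\cup S$ is ancestral, since everything strictly above an element of $\partial J$ lies in $J$. Thus $h_J$ is $r_J$ plus a linear combination of functions $r_K$ with $K\supsetneq J$ ancestral. By downward induction on $|J|$, the $h_J$ together with $r_\varnothing$ and $r_I$ span $V$.

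Since $\partial J\neq\varnothing$, the function $h_J$ vanishes on the diagonal. The sum and the product in (2) therefore give, respectively,
$$\sum_{X_B}h_J=\sum_{S\subseteq\partial J}(-1)^{|S|}\mu(J\cup S),\qquad \sum_Xh_J=v\prod_{i\in\partial J}(e_i-1)\prod_{j\notin J\cup\partial J}e_j .$$
So the equation in (c) says exactly that $L(h_J)=0$. ∎

## 3. Examples for every finite poset

The group $F$ is transitive on $P$, as one sees by taking the $f_i$ constant. For each $i$, it preserves the partition of $P$ given by the relation $a_{A[i]}=b_{A[i]}$. The $i$th partition refines the $j$th exactly when $A[i]\supseteq A[j]$, that is, when $i\preccurlyeq j$. So these partitions form a poset isomorphic to $I$, and $F$ is *$I$-imprimitive* in the sense of [3].

We use Singer's theorem [9]: *if $q$ is a prime power, then the cyclic group of order $q^2+q+1$ has a subset $B$ of size $q+1$ such that every nonzero element equals $a-b$ for exactly one pair $(a,b)\in B\times B$.* Singer cycles were suggested as a source of examples for chains in [2, Section 1.1]. The numbers $e_i$ below are those used in [3] for posets with three or four elements.

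**Corollary 2.** *Let $I$ be a poset with $s\ge2$ elements, let $u$ be a prime power, and put $q=u^{2^{s-1}}$. Then there is a 2-design with $q^2+q+1$ points and blocks of size $q+1$ that admits a block-transitive, $I$-imprimitive generalised wreath product.*

*Proof.* Label the elements of $I$ as $1,\dots,s$ in any order. Put $u_i=u^{2^{i-1}}$ and
$$e_1=u^2+u+1,\qquad e_{i+1}=u_i^2-u_i+1\quad(1\le i<s).$$
The identity $(z^2+z+1)(z^2-z+1)=z^4+z^2+1$ gives $e_1\cdots e_i=u_i^2+u_i+1$ by induction. For a positive integer $z$, the two factors in this identity are odd, are prime to $z$, and differ by $2z$, so they are coprime. Hence the $e_i$ are pairwise coprime, and $P=\prod_i\mathbb Z/e_i\mathbb Z$ is cyclic of order $v=q^2+q+1$.

Take any 2-transitive groups $G_i$ on $\Delta_i=\mathbb Z/e_i\mathbb Z$, and let $B\subseteq P$ be given by Singer's theorem. The map $(a,b)\mapsto a-b$ is a bijection from the pairs in $X_B$ with $a_J=b_J$ to the nonzero $d\in P$ with $d_J=0$. Therefore
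$$\mu(J)-k=\prod_{j\notin J}e_j-1 .$$
Since $k(k-1)=q(q+1)=v-1$, condition (b) holds. ∎

Varying $u$ gives infinitely many designs for each $I$. This contains [3, Theorem 1.3] and answers [3, Question 1] for finite posets. For antichains it answers Question 1.5(a),(b) in the arXiv version of [1]. It does not recover every individual example in [3], since the constructions there allow any integer $u\ge2$.

## Appendix: the routine facts about $F$

These facts are part of the construction of $F$ in [5]. We check them so that the proof of Theorem 1 depends on no cited result.

If $J$ is ancestral, then $A[i]\subseteq J$ for all $i\in J$. So (1) gives
$$a_J=b_J\ \Longrightarrow\ (a^f)_J=(b^f)_J. \tag{3}$$

Each map (1) is injective. Indeed, if $a\ne b$, choose $i$ maximal with $a_i\ne b_i$. Then the same permutation is applied to $a_i$ and $b_i$, so $a^f\ne b^f$. Distinct tuples give distinct maps, because $a_i$ can be varied while $a_{A(i)}$ stays fixed.

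The composite of $f$ and $g$ applies to $a_i$ the element $f_i(a_{A(i)})\,g_i((a^f)_{A(i)})$ of $G_i$. By (3), this element depends only on $a_{A(i)}$, so the composite lies in $F$. Thus $F$ is a nonempty finite set of permutations closed under composition, and hence a group. Applying (3) to $f$ and $f^{-1}$ shows that the relation $a_J=b_J$ is $F$-invariant.
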